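\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}^n}
\newcommand{\Fp}{F_\alpha^p}
\newcommand{\Fq}{F_\alpha^q}
\newcommand{\Lp}{L_\alpha^p}
\newcommand{\Lq}{L_\alpha^q}
\newcommand{\Tp}{\mathcal{T}_p^\alpha}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of the compactness criterion for the Toeplitz algebra of $F_\alpha^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. By a theorem of Bauer and Isralowitz, the compact operators on the Fock space $F_\alpha^p$ are exactly the members of the Toeplitz algebra whose Berezin transforms vanish at infinity. We give a short proof in which both implications come from cutting off the integral kernel of the operator. The main tools are the inequalities of Young and Jensen, the Stone--Weierstrass theorem, and Montel's theorem in one variable.
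\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}

Fix $\alpha>0$ and $1<p<\infty$, and let $q$ be the dual exponent of $p$. Write $v$ for Lebesgue measure on $\C$ and put
\[
G(z):=e^{-\frac{\alpha}{2}|z|^2},\qquad
d\mu_\alpha:=\Big(\frac{\alpha}{\pi}\Big)^nG^2\,dv,\qquad
\langle f,g\rangle_\alpha:=\int_{\C}f\,\overline{g}\,d\mu_\alpha .
\]
The space $\Lp$ consists of the measurable functions $f$ with
\[
\|f\|_{\alpha,p}:=\Big(\frac{p\alpha}{2\pi}\Big)^{n/p}\|fG\|_{L^p(dv)}<\infty,
\]
and the Fock space $\Fp$ is its closed subspace of entire functions. The reproducing kernels, their normalizations, and the Fock projection are
\[
K_w(z):=e^{\alpha (z\cdot\overline{w})},\qquad k_w:=G(w)K_w,\qquad
P_\alpha f(z):=\langle f,K_z\rangle_\alpha .
\]
We need only the following basic facts about these objects (see \cite{JPR}).
\begin{itemize}
\item[(a)] $P_\alpha$ is a bounded projection of $\Lp$ onto $\Fp$, and $\langle P_\alpha f,g\rangle_\alpha=\langle f,g\rangle_\alpha$ for $f\in\Lp$ and $g\in\Fq$.
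\item[(b)] The pairing $\langle\cdot,\cdot\rangle_\alpha$ identifies the dual of $\Fp$ with $\Fq$.
\item[(c)] $\|k_z\|_{\alpha,p}=\|k_z\|_{\alpha,q}=1$, and $k_z\to0$ weakly in $\Fp$ as $|z|\to\infty$.
\end{itemize}

For $g\in L^\infty(\C)$, let $M_g$ be multiplication by $g$, and let $T_g^\alpha:=P_\alpha M_g$ be the Toeplitz operator on $\Fp$ with symbol $g$. The Toeplitz algebra $\Tp$ is the norm closure of the set of finite sums of finite products of these operators. The Berezin transform of a bounded operator $A$ on $\Fp$ is
\[
B_\alpha(A)(z):=\langle Ak_z,k_z\rangle_\alpha .
\]

Axler and Zheng \cite{AZ} showed that, on the Bergman space of the disc, the Berezin transform detects compactness of finite sums of finite products of Toeplitz operators. Engli\v{s} \cite{E} proved the same for $F_\alpha^2$. Su\'arez \cite{S} treated the whole Toeplitz algebra of the Bergman spaces of the ball, and Bauer and Isralowitz \cite{BI} then obtained the following result, which is the subject of this paper.

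\begin{theorem}\label{main}
Let $1<p<\infty$. A bounded operator $A$ on $\Fp$ is compact if and only if it belongs to $\Tp$ and $B_\alpha(A)(z)\to0$ as $|z|\to\infty$.
\end{theorem}

The proof in \cite{BI} uses Carleson measures, sampling and interpolation, and limit operators. Two shorter routes have been found since.

The first is localization, developed by Xia and Zheng \cite{XZ}, Mitkovski and Wick \cite{MW}, Isralowitz \cite{I}, and Isralowitz, Mitkovski and Wick \cite{IMW}. In \cite{IMW} the operator is decomposed along a covering of $\C$, and its essential norm is estimated by the numbers $\langle Ak_w,k_z\rangle_\alpha$ with $|z-w|$ bounded. These numbers are controlled by means of weighted translations, weak operator limits, and the injectivity of $B_\alpha$. A separate argument is needed to show that compact operators lie in $\Tp$.

The second, and the shortest that we know, is due to Fulsche \cite{F1,F2} and builds on Werner's quantum harmonic analysis \cite{W}. One first shows that conjugation by weighted translations acts norm continuously on Toeplitz operators and on compact operators. For the former, \cite{F2} uses a Berger--Coburn estimate, and for the latter, \cite{F1} uses the approximation property. One then forms operator-valued convolutions, identifies one of them as a Toeplitz operator by the injectivity of $B_\alpha$, and applies Wiener's approximation theorem.

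The proof below uses none of these devices. It keeps from the first route the idea of looking near the diagonal, but acts directly on the kernel of $A$. No translation operators, coverings, essential norm estimates, operator-valued integrals, or Fourier analysis appear, and one lemma serves for both implications. Apart from (a)--(c), we quote only textbook analysis. The antecedents of the individual steps are indicated where they occur.

The paper is organized as follows. In Section 2 we write $AP_\alpha$ as an integral operator with a symbol $\sigma_A(z,w)$ and prove two lemmas about such symbols. In Section 3 we show that, for $A\in\Tp$, a suitable cutoff of $\sigma_A$ to a wide band around the diagonal changes the operator very little. Section 4 contains the proof of Theorem \ref{main}. Section 5, which is not needed for that proof, concerns more general weights.

\section{Two-variable symbols and their integral operators}

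For a measurable function $b$ on $\C\times\C$, define
\[
S_bf(z):=\int_{\C}b(z,w)K_w(z)f(w)\,d\mu_\alpha(w)
\]
whenever the integral converges. For example, $b(z,w)=g(z)h(w)$ with $g,h$ bounded gives $S_b=M_gP_\alpha M_h$. Suppose that
\begin{equation}\label{dom}
|b(z,w)|\,G(z-w)\le H(z-w)\quad\text{for some }H\in L^1(dv).
\end{equation}
The identity $G(z)|K_w(z)|G(w)=G(z-w)$ and Young's inequality then give
\begin{equation}\label{young}
|S_bf|\,G\le\Big(\frac{\alpha}{\pi}\Big)^nH*(|f|G)
\quad\text{and}\quad
\|S_b\|_{\Lp\to\Lp}\le\Big(\frac{\alpha}{\pi}\Big)^n\|H\|_{L^1(dv)} .
\end{equation}
In particular, taking $H=\|b\|_\infty G$ shows that $\|S_b\|\le2^n\|b\|_\infty$ for bounded $b$.

As usual, $C_c$ and $C_0$ denote the continuous functions that have compact support and that vanish at infinity, respectively.

\begin{lemma}\label{SW}
If $b\in C_0(\C\times\C)$, then $S_b$ is compact on $\Lp$ and $P_\alpha S_b|_{\Fp}\in\Tp$.
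\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, the functions $g(z)h(w)$ with $g,h\in C_c(\C)$ span a dense subspace of $C_0(\C\times\C)$. Since $\|S_b\|\le2^n\|b\|_\infty$, we may assume that $b$ is one of these functions. Then $S_b$ has a continuous, compactly supported kernel, so it is compact by the Arzel\`a--Ascoli theorem. Moreover, $P_\alpha S_b|_{\Fp}=T_g^\alpha T_h^\alpha$.
\end{proof}

Now let $A$ be any bounded operator on $\Fp$. Its covariant symbol in the sense of Berezin \cite{Be} is
\[
\sigma_A(z,w):=\frac{(AK_w)(z)}{K_w(z)} .
\]
Thus $\sigma_A(z,z)=B_\alpha(A)(z)$, and by (c) and H\"older's inequality,
\begin{equation}\label{bound}
|\sigma_A(z,w)|\,G(z-w)=|(Ak_w)(z)|\,G(z)=|\langle Ak_w,k_z\rangle_\alpha|\le C\|A\|,
\end{equation}
where $C$ depends only on $n$ and $p$. Let $A^*$ be the adjoint of $A$, acting on $\Fq$. Since $(AK_w)(z)=\overline{(A^*K_z)(w)}$, the locally bounded function $\sigma_A$ is holomorphic in $z$ and in $\overline{w}$ separately, and hence jointly. Also, for $f\in\Lp$, fact (a) gives
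\[
(AP_\alpha f)(z)=\langle f,A^*K_z\rangle_\alpha=\int_{\C}(AK_w)(z)f(w)\,d\mu_\alpha(w),
\]
and the integral converges absolutely by H\"older's inequality. In other words,
\begin{equation}\label{rep}
AP_\alpha=S_{\sigma_A}\quad\text{on }\Lp .
\end{equation}

The next lemma is essentially \cite[Proposition 1.5]{I}, and the use of analyticity to move off the diagonal goes back to \cite{AZ,E}. We prove it by restricting to the complex line through $z$ and $w$.

\begin{lemma}\label{montel}
Let $A$ be bounded on $\Fp$ and suppose that $B_\alpha(A)$ vanishes at infinity. Then for every $\varphi\in C_c(\C)$, the function $\varphi(z-w)\sigma_A(z,w)$ belongs to $C_0(\C\times\C)$.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma_A(z_j,w_j)\to0$ whenever $|z_j|\to\infty$ and $z_j-w_j$ stays bounded. Put $x_j:=(z_j+w_j)/2$ and $u_j:=(z_j-w_j)/(2i)$, so that $|x_j|\to\infty$ and $(u_j)$ is bounded. The functions
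\[
h_j(\zeta):=\sigma_A\big(x_j+\zeta u_j,\;x_j+\overline{\zeta}u_j\big),\qquad\zeta\in\mathbb{C},
\]
are entire. By \eqref{bound},
\[
|h_j(\zeta)|\le C\|A\|\,e^{2\alpha|u_j|^2(\operatorname{Im}\zeta)^2},
\]
so they form a normal family by Montel's theorem. For real $t$ we have $h_j(t)=B_\alpha(A)(x_j+tu_j)\to0$. Every subsequential limit of $(h_j)$ therefore vanishes on $\mathbb{R}$, and hence identically. It follows that $\sigma_A(z_j,w_j)=h_j(i)\to0$.
\end{proof}

\section{An approximation result for the Toeplitz algebra}

Let $B(x,R)$ be the Euclidean ball with center $x$ and radius $R$, let $V_R$ be its volume, and put
\[
\varphi_R(u):=\frac{v\big(B(0,R)\cap B(u,R)\big)}{V_R}=\varphi_1(u/R).
\]
Then $\varphi_R\in C_c(\C)$, $0\le\varphi_R\le1$, and $\varphi_R\to1$ pointwise as $R\to\infty$. For a bounded operator $A$ on $\Fp$, define
\[
\Phi_R(A):=S_b,\qquad\text{where }b(z,w)=\varphi_R(z-w)\,\sigma_A(z,w).
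\]
This is a Fej\'er mean of $AP_\alpha$, and it depends linearly on $A$. We borrow the device from coarse geometry, where cutoffs of this kind show that ghost operators on spaces with property A are compact \cite[Proposition 11.43]{R}. See \cite{HS} for property A in connection with Fock and Bergman spaces, and \cite{WZ} for a sharp cutoff applied to weakly localized operators. The off-diagonal decay used below is the starting point of \cite{XZ}.

\begin{lemma}\label{fejer}
For every bounded operator $A$ on $\Fp$ and every $R>0$,
\begin{equation}\label{contr}
\|\Phi_R(A)\|_{\Lp\to\Lp}\le\|AP_\alpha\|_{\Lp\to\Lp}.
\end{equation}
If $A\in\Tp$, then $\Phi_R(A)\to AP_\alpha$ in operator norm as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi_x$ be the characteristic function of $B(x,R)$, so that
\[
\varphi_R(z-w)=\frac{1}{V_R}\int_{B(z,R)}\chi_x(w)\,dv(x).
\]
For $f\in\Lp$, formula \eqref{rep} and Fubini's theorem give
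\[
\Phi_R(A)f(z)=\frac{1}{V_R}\int_{B(z,R)}\big(AP_\alpha(\chi_xf)\big)(z)\,dv(x).
\]
Apply Jensen's inequality to this average, enlarge $B(z,R)$ to $\C$, and integrate in $z$. The result is
\begin{align*}
\|\Phi_R(A)f\|_{\alpha,p}^p
&\le\frac{1}{V_R}\int_{\C}\|AP_\alpha(\chi_xf)\|_{\alpha,p}^p\,dv(x)\\
&\le\frac{\|AP_\alpha\|^p}{V_R}\int_{\C}\|\chi_xf\|_{\alpha,p}^p\,dv(x)
=\|AP_\alpha\|^p\,\|f\|_{\alpha,p}^p ,
\end{align*}
because $\int_{\C}\chi_x(w)\,dv(x)=V_R$ for every $w$. This proves \eqref{contr}.

By \eqref{contr}, the operators $A$ for which $\Phi_R(A)\to AP_\alpha$ form a closed linear space. So it remains to consider $A=T_{g_1}^\alpha\cdots T_{g_m}^\alpha$ with bounded symbols. The pointwise estimate in \eqref{young}, with $b(z,w)=g(w)$, reads
\[
|T_g^\alpha f|\,G\le\Big(\frac{\alpha}{\pi}\Big)^n\|g\|_\infty\,G*(|f|G).
\]
Starting from $|k_w|G=G(\cdot-w)$ and applying this $m$ times, we obtain
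\[
|\sigma_A(z,w)|\,G(z-w)=|(Ak_w)(z)|\,G(z)\le H(z-w),
\]
where $H\in L^1(dv)$ is a constant multiple of the convolution of $m+1$ copies of $G$. Hence the symbol $(1-\varphi_R(z-w))\sigma_A(z,w)$ of $AP_\alpha-\Phi_R(A)$ satisfies \eqref{dom} with the majorant $(1-\varphi_R)H$. By \eqref{young} and dominated convergence,
\[
\|AP_\alpha-\Phi_R(A)\|\le\Big(\frac{\alpha}{\pi}\Big)^n\int_{\C}(1-\varphi_R)H\,dv\longrightarrow0 .
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $A\in\Tp$ and that $B_\alpha(A)$ vanishes at infinity. By Lemma \ref{montel}, the symbol of $\Phi_R(A)$ belongs to $C_0(\C\times\C)$, so $\Phi_R(A)$ is compact by Lemma \ref{SW}. By Lemma \ref{fejer}, $AP_\alpha$ is the norm limit of these operators. Therefore $AP_\alpha$ is compact, and so is its restriction $A$ to $\Fp$.

Conversely, suppose that $A$ is compact. By (c),
\[
|B_\alpha(A)(z)|\le C\|Ak_z\|_{\alpha,p}\longrightarrow0\qquad\text{as }|z|\to\infty .
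\]
The operator $Q:=AP_\alpha$ is compact on $\Lp$, and its adjoint $Q^*$ is compact on $\Lq$. The contractions $M_{\varphi_R}$ converge strongly to the identity on both spaces, and hence uniformly on compact subsets of them. Consequently
\[
\|Q-M_{\varphi_R}QM_{\varphi_R}\|\le\|(I-M_{\varphi_R})Q\|+\|(I-M_{\varphi_R})Q^*\|\longrightarrow0 .
\]
By \eqref{rep}, $M_{\varphi_R}QM_{\varphi_R}=S_{b_R}$, where $b_R(z,w):=\varphi_R(z)\sigma_A(z,w)\varphi_R(w)$ is continuous and compactly supported. Lemma \ref{SW} now gives
\[
A=P_\alpha Q|_{\Fp}=\lim_{R\to\infty}P_\alpha S_{b_R}|_{\Fp}\in\Tp .
\]
This completes the proof. \hfill$\square$

\section{More general weights and an open problem}

Bauer and Isralowitz asked whether their results extend to other weights. Since the proof of Lemma \ref{montel} avoids translation operators, it adapts to spaces on which such operators are not available.

Let $\phi\in C^2(\C)$ be real valued, and assume that the eigenvalues of its complex Hessian lie between two positive constants. Let $F_\phi^p$ be the space of entire functions $f$ with $fe^{-\phi}\in L^p(dv)$. In this section $\langle\cdot,\cdot\rangle$, $K_z$ and $k_z$ denote the inner product, the reproducing kernels and the normalized kernels of $F_\phi^2$. The reproducing formula and the duality (b) remain valid, the $k_z$ are bounded and tend weakly to zero in $F_\phi^p$ for $1<p<\infty$, and $K_z(z)$ is comparable to $e^{2\phi(z)}$. These facts are from \cite{SV} and are collected in \cite[Section 2]{I}.

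\begin{proposition}\label{general}
Let $A$ be bounded on $F_\phi^p$ and suppose that $\langle Ak_z,k_z\rangle\to0$ as $|z|\to\infty$. If $|z_j|\to\infty$ and $z_j-w_j$ stays bounded, then $\langle Ak_{w_j},k_{z_j}\rangle\to0$.
\end{proposition}

\begin{proof}
Take $x_j$ and $u_j$ as in Lemma \ref{montel}, and put $\psi_j(\zeta):=\phi(x_j+\zeta u_j)$. Then $0\le\Delta\psi_j\le M$ with $M$ independent of $j$. On the disc $D=\{|\zeta|<2\}$, choose a holomorphic function $g_j$ whose real part is the harmonic extension of $\psi_j|_{\partial D}$. The maximum principle gives
\[
-\tfrac{M}{4}\big(4-|\zeta|^2\big)\le\psi_j(\zeta)-\operatorname{Re}g_j(\zeta)\le0\qquad(\zeta\in D).
\]
Hence the holomorphic function
\[
h_j(\zeta):=\big(AK_{x_j+\overline{\zeta}u_j}\big)(x_j+\zeta u_j)\,
\exp\Big(-g_j(\zeta)-\overline{g_j(\overline{\zeta})}\Big)
\]
has modulus comparable to $|\langle Ak_{x_j+\overline{\zeta}u_j},k_{x_j+\zeta u_j}\rangle|$ on $D$, with constants independent of $j$. The $h_j$ are thus uniformly bounded on $D$ and tend to zero on $(-2,2)$. As before, $h_j(i)\to0$.
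\end{proof}

By \cite[Theorem 1.2]{IMW}, for each $A$ in the Toeplitz algebra of $F_\phi^p$ there are $r,C>0$ such that the essential norm of $A$ is at most
\[
C\limsup_{|w|\to\infty}\ \sup_{|z-w|<r}|\langle Ak_w,k_z\rangle| .
\]
By \cite[Theorem 1.4]{I}, this algebra contains all compact operators. Combined with these two results, Proposition \ref{general} shows that Theorem \ref{main} also holds on $F_\phi^p$.

The averaging in Lemma \ref{fejer} relies on the fact that two large Euclidean balls with fixed centers overlap in almost all of their volume. This fails for the Bergman metric of the unit ball. We leave open whether another cutoff gives an equally short proof of Su\'arez's theorem.

\end{document}
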